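\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Dto}{\overset{\mathrm{D}}{\longrightarrow}}

\begin{document}

\begin{center}
{\Large
\textbf{A Short Proof of the Kevei--Mason Theorem on Randomly Weighted Self-normalized Sums}}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Let $T_n=\sum_{i=1}^n X_iY_i/\sum_{i=1}^n Y_i$ be formed from two independent
i.i.d.~sequences, with $Y_1\geq0$. Kevei and Mason proved that $Y_1$ belongs to
the centered Feller class exactly when, for every non-degenerate integrable
$X_1$, no subsequential limit law of $T_n$ has an atom. We give a short
elementary proof from the definition of the class. It needs neither infinitely
divisible laws nor analytic criteria for stochastic compactness, and its
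sufficiency part needs no moment of $X_1$.

\textit{Keywords:} Self-normalized sums; Feller class; concentration functions.

\textit{AMS Subject Classification:} MSC 60F05; MSC 60E15.
\end{abstract}

\section{Introduction}

Throughout, $Y,Y_1,Y_2,\dots$ are i.i.d., non-negative and non-degenerate, and
$X,X_1,X_2,\dots$ is a second i.i.d.~sequence, independent of the first. We
write $X\in\mathcal{X}$ when $X$ is non-degenerate and $E|X|<\infty$. This note
concerns
\[
T_n=\frac{W_n}{S_n},\quad\text{where }W_n=\sum_{i=1}^nX_iY_i\ \text{ and }\
S_n=\sum_{i=1}^nY_i,
\]
with $T_n=0$ on the event $\{S_n=0\}$. \smallskip

The study of $T_n$ goes back to Breiman \cite{Brei}. He showed that $T_n$ has a
limit law for every $X\in\mathcal{X}$, not always degenerate, precisely when the
tail of $Y$ is regularly varying with index in $(-1,0]$, and he conjectured that
a non-degenerate limit for a single $X\in\mathcal{X}$ is enough. Mason and Zinn
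\cite{MZ} confirmed this when $E|X|^p<\infty$ for some $p>2$. A recent preprint
of Lenzi \cite{Lenzi} presents a proof of the full conjecture, and Pavlenkov
\cite{Pav} studies subsequential analogues of Breiman's theorems. \smallskip

Kevei and Mason \cite{KM} determined when the subsequential limits of $T_n$ are
free of atoms. One says that $Y$ is in the \textit{centered Feller class},
written $Y\in\mathcal{F}_c$, if there are constants $0<a_n\rightarrow\infty$
such that each subsequence of $\{S_n/a_n\}$ has a further subsequence converging
in distribution to a non-degenerate limit. Equivalently, $\{S_n/a_n\}$ is tight
and none of its subsequential limits is degenerate. Their main result is the
following.

\begin{theorem}[Kevei and Mason \cite{KM}]
\label{main} We have $Y\in\mathcal{F}_c$ if and only if, for every
$X\in\mathcal{X}$, every subsequential limit law of $T_n$ is continuous.
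\end{theorem}

The proof of sufficiency in \cite{KM} identifies the bivariate infinitely
divisible limits of $(W_n,S_n)/a_n$. It then obtains densities for them from
Griffin's theory of matrix normalized sums \cite{Griffin} and a convergence of
types theorem. The proof of necessity rests on Maller's analytic description of
$\mathcal{F}_c$ \cite{M}, Griffin's tightness criterion for the Student
statistic \cite{Grif}, and a proposition of Mason \cite{Mason} on the maximal
term. In their paper on L\'evy processes \cite{KM2}, Kevei and Mason give a
second proof of the density step, which again concerns the bivariate infinitely
divisible limit. We know of no other proof of Theorem \ref{main}. \smallskip

The proof below uses none of these results, and never identifies a limit law.
For sufficiency we examine a sample of size $n$ on the scale
$a_{\lceil n/k\rceil}$. The expected number of weights visible on this scale is
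at least a constant times $k$, and Sperner's theorem then bounds every atom by
$O(k^{-1/2})$. For necessity we take $X$ to be a random sign and $a_n$ to be a
median of $S_n$. Two short inequalities then verify the definition of
$\mathcal{F}_c$ directly. \smallskip

Several ingredients are borrowed. Both of our lemmas are classical in substance,
and are credited and proved in section 2. That atoms arise when one weight
dominates, or when all weights are negligible, is the insight behind Theorems 4
and 5 of \cite{KM}, and the proof of the latter contains the conditional second
moment argument that we use. Norming by a median is a familiar device; see
\cite{LLSSX} for a recent use in self-normalization. Our contribution is the
direct passage between these facts and the definition of $\mathcal{F}_c$.
\smallskip

Subsection 1.1 fixes notation, and subsection 1.2 states the two halves of
Theorem \ref{main} in the form in which we obtain them. Section 2 contains the
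whole proof. An appendix, which is not needed for Theorem \ref{main}, recovers
the further result of \cite{KM} that the limit laws of $T_n$ have densities.

\subsection{Some notation}

Put $M_n=\max\{Y_1,\dots,Y_n\}$. Let $X',X_1',X_2',\dots$ be i.i.d.~copies of
$X$, independent of all the variables above. Subsequences of $\{n\}$ are written
$\{n'\}$. A \textit{median} of $S_n$ is a number $a$ such that
$P\{S_n\leq a\}\geq1/2$ and $P\{S_n\geq a\}\geq1/2$. An \textit{antichain} is a
family of sets none of which properly contains another.

\subsection{Our results}

The first half holds with no integrability assumption on $X$.

\begin{theorem}
\label{suff} If $Y\in\mathcal{F}_c$ and $X$ is non-degenerate, then
\begin{equation}
\lim_{\varepsilon\searrow0}\,\limsup_{n\rightarrow\infty}\,
\sup_{x\in\mathbb{R}}P\{|T_n-x|\leq\varepsilon\}=0. \label{conc}
\end{equation}
\end{theorem}

For the second half, one choice of $X$ and three possible atoms are enough.

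\begin{theorem}
\label{nec} Let $P\{X=1\}=P\{X=-1\}=1/2$. If every subsequential limit law of
$T_n$ gives mass zero to $\{-1,0,1\}$, then $Y\in\mathcal{F}_c$, and for large
$n$ any median of $S_n$ serves as $a_n$.
\end{theorem}

\begin{remark}
The bivariate limit theorem on which the original proof is built can fail when
$E|X|=\infty$; see Remark 1 of \cite{KM}. Theorem \ref{suff} covers this case
too, although $\{T_n\}$ then need not be tight.
\end{remark}

\section{Proofs}

The first lemma is a form of the classical criterion for relative stability
(see Gnedenko and Kolmogorov \cite{GK}).

\begin{lemma}
\label{degen} Suppose that $a_{n'}>0$ and $S_{n'}/a_{n'}\Dto V$. Then $V$ is
degenerate if and only if
\begin{equation}
n'P\{Y>\varepsilon a_{n'}\}\rightarrow0\quad\text{for every }\varepsilon>0.
\label{negl}
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ run through $\{n'\}$ and put $\xi_n=1-e^{-Y/a_n}\in[0,1)$. Convergence
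of the Laplace transforms of $S_n/a_n$ at $1$ and $2$ reads
\[
(1-E\xi_n)^n\rightarrow Ee^{-V}>0,\qquad
(1-2E\xi_n+E\xi_n^2)^n\rightarrow Ee^{-2V}>0.
\]
Taking logarithms, we get
\[
nE\xi_n\rightarrow-\log Ee^{-V}<\infty,\qquad
nE\xi_n^2\rightarrow\log\frac{Ee^{-2V}}{(Ee^{-V})^2}.
\]
So $V$ is degenerate if and only if $nE\xi_n^2\rightarrow0$. This is equivalent
to (\ref{negl}), because with $\eta=1-e^{-\varepsilon}$,
\[
\eta^2P\{Y>\varepsilon a_n\}\leq E\xi_n^2\leq\eta E\xi_n+P\{Y>\varepsilon a_n\}.
\qedhere
\]
\end{proof}

The second lemma is a version of the Kolmogorov--Rogozin inequality \cite{Rog}.
We prove it in the traditional way, by reducing to two-point laws and applying
the argument of Erd\H{o}s \cite{Erdos}. This uses Sperner's theorem: an
antichain of subsets of an $N$-element set has at most
$\binom{N}{\lfloor N/2\rfloor}$ members. (Lubell's proof \cite{Lubell}: a
uniformly chosen maximal chain meets the antichain at most once, and contains
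any given set with probability at least $1/\binom{N}{\lfloor N/2\rfloor}$.)

\begin{lemma}
\label{anti} Let $r>0$ and suppose that $q=P\{|X-X'|Y>2r\}>0$. Then for all
$x\in\mathbb{R}$ and $n\geq1$,
\[
P\{|W_n-xS_n|\leq r\}\leq(nq)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Choosing the smaller or the larger of $X_i,X_i'$ by a fair coin produces a copy
of $X$. Hence $W_n-xS_n$ has the law of
\[
Z=\sum_{i=1}^n\big(\min\{X_i,X_i'\}-x\big)Y_i+\sum_{i\in J}|X_i-X_i'|Y_i,
\]
where $J$ is an independent, uniformly chosen subset of $\{1,\dots,n\}$. Let
$H=\{i\leq n:|X_i-X_i'|Y_i>2r\}$, and let $N$ be its size. Condition on all the
$X_i,X_i',Y_i$ and on $J\setminus H$. Then $J\cap H$ is a uniform subset of $H$,
and enlarging it increases $Z$ by more than $2r$. The values of $J\cap H$ for
which $|Z|\leq r$ therefore form an antichain, whose conditional probability is
at most
\[
2^{-N}\binom{N}{\lfloor N/2\rfloor}=\prod_{i=1}^{\lceil N/2\rceil}\frac{2i-1}{2i}
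\leq\prod_{i=1}^{\lceil N/2\rceil}\sqrt{\frac{2i-1}{2i+1}}\leq\frac{1}{\sqrt{N+1}}.
\]
As $N$ is binomial, $E(N+1)^{-1}=\int_0^1(1-q+qt)^n\,\mathrm{d}t\leq(nq)^{-1}$,
and Jensen's inequality finishes the proof.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{suff}.} Let $\{a_n\}$ be as in the definition of
$\mathcal{F}_c$. There are $c>0$ and $n_0$ such that
\begin{equation}
mP\{Y>ca_m\}\geq c\quad\text{for all }m\geq n_0. \label{lower}
\end{equation}
Otherwise we could find $m_1<m_2<\cdots$ with $m_jP\{Y>a_{m_j}/j\}<1/j$. Then
(\ref{negl}) would hold along $\{m_j\}$, and by Lemma \ref{degen} no subsequence
of $\{S_{m_j}/a_{m_j}\}$ could have a non-degenerate limit.

Choose $d>0$ with $p=P\{|X-X'|>2d\}>0$. Fix an integer $k\geq1$, and for
$n\geq kn_0$ put $m=\lceil n/k\rceil$ and $r=cda_m$. By (\ref{lower}), Lemma
\ref{anti} applies with $q\geq pc/m$. Also $S_n\leq S_{km}$, which is a sum of
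$k$ copies of $S_m$. Thus for every $x$,
\begin{align*}
P\{|T_n-x|\leq\varepsilon\}
&\leq P\{|W_n-xS_n|\leq r\}+P\{\varepsilon S_n>r\}\\
&\leq\Big(\frac{m}{pcn}\Big)^{1/2}
+kP\Big\{\frac{S_m}{a_m}>\frac{cd}{k\varepsilon}\Big\}.
\end{align*}
Since $m/n\rightarrow1/k$ and $\{S_m/a_m\}$ is tight, the left side of
(\ref{conc}) is at most $(pck)^{-1/2}$. Now let $k\rightarrow\infty$.
\hfill$\Box\medskip$

\noindent
\textit{Proof of Theorem \ref{nec}.} For $K\geq1$ set
\[
C_K=\{t\in[-1,1]:t^2\leq2/K\text{ or }|t|\geq1-2/K\},\qquad
\delta(K)=\limsup_{n\rightarrow\infty}P\{T_n\in C_K\}.
\]
The closed sets $C_K$ decrease to $\{-1,0,1\}$, and we claim that
$\delta(K)\rightarrow0$ as $K\rightarrow\infty$. If not, there are $\delta_0>0$
and $n_1<n_2<\cdots$ with $P\{T_{n_j}\in C_j\}\geq\delta_0$. As $|T_n|\leq1$, a
subsequence of $\{T_{n_j}\}$ has a limit law. By the portmanteau theorem this law
gives mass at least $\delta_0$ to each $C_K$, hence to $\{-1,0,1\}$, contrary to
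our assumption.

Let $a_n$ be a median of $S_n$. Since $S_n\rightarrow\infty$ a.s., we have
$a_n\rightarrow\infty$, and we may disregard the finitely many $n$ with $a_n=0$.
The events
\[
A_i=\{Y_i>Ka_n,\ S_n-Y_i\leq a_n\},\qquad1\leq i\leq n,
\]
are disjoint, and by independence each has probability at least $P\{Y>Ka_n\}/2$.
On $A_i$ we have $|T_n|\geq1-2(S_n-Y_i)/S_n\geq1-2/K$. Therefore
\begin{equation}
P\{M_n>Ka_n\}\leq nP\{Y>Ka_n\}\leq2P\{T_n\in C_K\}. \label{one}
\end{equation}
Next, on the event $\{S_n>KM_n\}$,
\[
E(T_n^2\mid Y_1,\dots,Y_n)=\frac{\sum_{i=1}^nY_i^2}{S_n^2}\leq\frac{M_n}{S_n}<\frac1K,
\]
so by Markov's inequality $T_n^2\leq2/K$ with conditional probability at least
$1/2$. Therefore
\begin{equation}
P\{S_n>KM_n\}\leq2P\{T_n\in C_K\}. \label{zero}
\end{equation}

Adding (\ref{one}) and (\ref{zero}) gives
$\limsup_nP\{S_n>K^2a_n\}\leq4\delta(K)$, so $\{S_n/a_n\}$ is tight. Suppose that
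it had a degenerate limit along $\{n'\}$. By Lemma \ref{degen},
$M_{n'}/a_{n'}\rightarrow0$ in probability. Since $P\{S_{n'}\geq a_{n'}\}\geq1/2$,
we would get
\[
\liminf_{n'\rightarrow\infty}P\{S_{n'}>KM_{n'}\}\geq1/2.
\]
By (\ref{zero}) this forces $\delta(K)\geq1/4$ for every $K$, a contradiction.
Thus $Y\in\mathcal{F}_c$.
\hfill$\Box\medskip$

\noindent
\textit{Proof of Theorem \ref{main}.} Let $Y\in\mathcal{F}_c$,
$X\in\mathcal{X}$ and $T_{n'}\Dto T$. For all $x$ and $\varepsilon>0$,
\[
P\{T=x\}\leq P\{|T-x|<\varepsilon\}\leq
\liminf_{n'\rightarrow\infty}P\{|T_{n'}-x|<\varepsilon\},
\]
so $P\{T=x\}=0$ by Theorem \ref{suff}. The converse follows from Theorem
\ref{nec}, because a random sign belongs to $\mathcal{X}$.
\hfill$\Box$

\section{Appendix}

Theorem 3 of \cite{KM} shows that for $Y\in\mathcal{F}_c$ and $X\in\mathcal{X}$
the limit laws of $T_n$ are even absolutely continuous. This too can be derived
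from (\ref{lower}), again without moments. The idea that stochastic compactness
forces smooth limit laws is due to Pruitt \cite{Pruitt}; see also
\cite{Griffin,KM2}. We use Esseen's inequality \cite{Esseen}: for any random
variable $Z$ and $r>0$,
\begin{equation}
P\{|Z|\leq r\}\leq2r\int_{-1/r}^{1/r}\big|Ee^{\mathrm{i}\theta Z}\big|\,\mathrm{d}\theta.
\label{esseen}
\end{equation}
It holds because the Fej\'er kernel
$r\int_{-1/r}^{1/r}(1-r|\theta|)e^{\mathrm{i}\theta z}\,\mathrm{d}\theta$ is
non-negative, and is at least $\cos1>1/2$ for $|z|\leq r$.

\begin{proposition}
If $Y\in\mathcal{F}_c$, $X$ is non-degenerate and $T_{n'}\Dto T$, then $T$ has a
Lebesgue density.
\end{proposition}

\begin{proof}
Take $a_n$, $c$ and $n_0$ as in (\ref{lower}). Since
$P\{S_n>Ca_n\}\geq1-\exp(-nP\{Y>Ca_n\})$, tightness provides a $C>c$ such that
$nP\{Y>Ca_n\}\leq c/4$ for all $n$. Put $L=C/c$. For $n_0\leq m\leq l\leq2m$ we
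have
\begin{equation}
P\{ca_m<Y\leq Ca_m\}\geq\frac{c}{2m}\quad\text{and}\quad a_l\leq La_m,
\label{window}
\end{equation}
the latter because $P\{Y>ca_l\}\geq c/(2m)>P\{Y>Ca_m\}$. By iteration,
$a_n/a_m\leq L(n/m)^{1/\gamma}$ for $n\geq m\geq n_0$, where $\gamma=1/\log_2L$.

Let $\varphi$ be the characteristic function of $X$. As $X$ is non-degenerate,
$|\varphi(s)|<1$ for all small $s\neq0$. After multiplying $X$ by a positive
constant we may assume that $\rho=\max\{|\varphi(s)|:c/L\leq s\leq C\}<1$. For
every $x$, the characteristic function of $(W_n-xS_n)/a_n$ is bounded in modulus
by the even function
\[
g_n(\theta)=\big(E|\varphi(\theta Y/a_n)|\big)^n\leq1.
\]
Fix $\theta>1$, and let $m$ be the largest integer not exceeding $n$ with
$\theta a_m\leq a_n$. For large $n$ it exists and satisfies $n_0\leq m<n$. Then
$a_n<\theta a_{m+1}\leq L\theta a_m$, so $\theta Y/a_n\in[c/L,C]$ on the event in
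(\ref{window}). Moreover $\theta\leq a_n/a_m$ gives $n/m\geq(\theta/L)^\gamma$.
Hence for large $n$,
\[
g_n(\theta)\leq\Big(1-\frac{(1-\rho)c}{2m}\Big)^n
\leq\exp\Big\{-\frac{(1-\rho)c}{2}\Big(\frac{\theta}{L}\Big)^\gamma\Big\}.
\]
Thus $B=\int_{\mathbb{R}}\limsup_ng_n(\theta)\,\mathrm{d}\theta$ is finite. By
(\ref{esseen}) and Fatou's lemma, applied to $1-g_n$ on $[-1/r,1/r]$,
\[
\limsup_{n\rightarrow\infty}P\{|W_n-xS_n|\leq ra_n\}\leq2Br
\quad\text{for all }x\in\mathbb{R},\ r>0.
\]
Let $U$ be a finite union of intervals $(x_j-r_j,x_j+r_j)$, and let $K>0$. If
$T_n\in U$ and $S_n\leq Ka_n$, then $|W_n-x_jS_n|\leq Kr_ja_n$ for some $j$. So
by the portmanteau theorem,
\[
P\{T\in U\}\leq\sup_nP\{S_n>Ka_n\}+2BK\sum_jr_j.
\]
This passes to countable unions by monotonicity. The law of $T$ therefore gives
each Lebesgue null set mass at most $\sup_nP\{S_n>Ka_n\}$, which tends to $0$ as
$K\rightarrow\infty$.
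\end{proof}

\end{document}
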